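\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dnc}{\mathbb{D}}
\newcommand{\Ind}{\mathrm{ind}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Thom isomorphisms for vb-groupoids and wrong way functoriality beyond the \'etale case}
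\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove a Thom isomorphism in twisted K-theory for every vb-groupoid over a proper, amenable or a-T-menable groupoid. For a groupoid with a $\gamma$-element it holds on the $\gamma$-part. We use it to construct functorial Gysin maps for all Lie groupoid morphisms which have such a domain and have discrete kernels on isotropy groups. For these groupoids, this removes the \'etale, properness and invariant metric hypotheses from the orbifold theorem of Carrillo Rouse and Karegar Baneh Kohal. We also show that the Thom isomorphism is false over general Lie groupoids, and that the condition on kernels cannot be dropped.

\section{Introduction and motivation}

Deformation groupoids give a geometric construction of wrong way maps in K-theory. The method goes back to Connes' tangent groupoid and to the work of Hilsum and Skandalis on leaf spaces \cite{HS}. Carrillo Rouse and Wang \cite{CW} developed it for manifolds with a groupoid action. Recently Carrillo Rouse and Karegar Baneh Kohal \cite{CK} put it in axiomatic form, and obtained wrong way functoriality for K-oriented equivariant morphisms of orbifold groupoids, that is, of proper \'etale groupoids. The purpose of this paper is to treat groupoids which need not be \'etale or proper.

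To see where the difficulty lies, let us recall the construction. Write $K^*(G)=K_*(C^*(G))$, with the maximal $C^*$-algebra. Let $f:G\to H$ be a morphism of Lie groupoids, let $M$ be the unit space of $G$ and $M^2$ its pair groupoid, and put
\begin{equation}\label{ftilde}
\tilde f=(f,t,s):G\longrightarrow H\times M^2 .
\end{equation}
We call $f$ \emph{locally faithful} if its restriction to each isotropy group has discrete kernel. This happens exactly when $\tilde f$ is an immersion. There is then a normal groupoid $N_f$ of $\tilde f$, and one would like to define $f_!$ by composing
\begin{enumerate}
\item a Thom map $K^*(G)\to K^*(N_f)$,
\item the deformation index $K^*(N_f)\to K^*(H\times M^2)$,
\item the Morita isomorphism $K^*(H\times M^2)\to K^*(H)$.
\end{enumerate}
The last two maps always exist. For \'etale groupoids, $N_f$ comes from a map between two representations of $G$. If these have invariant metrics, the first map reduces to equivariant Bott periodicity. In general $N_f$ is only a vb-groupoid, or equivalently a two-term representation up to homotopy \cite{GM}, and $G$ does not act on its two terms. The Thom isomorphism for vb-groupoids is left open in \cite[\S1 and \S3.2]{CK}, and is the reason given there for the \'etale hypothesis.

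Let us now describe the results. We write $K^*(G,B)$ for K-theory with coefficients in a graded $G$-$C^*$-algebra or Fell bundle $B$, which includes twisted K-theory. Pull-backs of coefficients are usually left out of the notation. To every vb-groupoid $E$ over $G$ we attach an orientation twist $\fo_E$, which generalizes the Clifford bundle of a Euclidean representation.

We recall the notion of $\gamma$-element in Definition \ref{defgamma}. Proper, amenable and, more generally, a-T-menable groupoids have $\gamma=1$ \cite{Tu2}. Almost connected groups \cite{Ka88} and countable groups that embed coarsely in Hilbert space \cite{Tu3} have a $\gamma$-element, which may differ from $1$.

\begin{theorem}[Thom isomorphism for vb-groupoids]\label{introThom}
Let $E$ be any vb-groupoid over a groupoid $G$ with a $\gamma$-element. There is a canonical Thom class, natural and multiplicative in the sense of Proposition \ref{canonical}. For every coefficient $B$ it defines a map
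\[
T_E:K^*(G,B\otimes\fo_E^{-1})\longrightarrow K^*(E,B)
\]
which restricts to an isomorphism between the images of $\gamma$. In particular $T_E$ is an isomorphism if $G$ is proper, amenable or a-T-menable.
\end{theorem}

With $\fo_f:=\fo_{N_f}$, the three steps above now define
$f_!:K^*(G,B\otimes \fo_f^{-1})\to K^*(H,B)$.
A K-orientation is an equivalence of the complexification of $\fo_f$ with a constant Clifford algebra. It replaces the twist by a shift of degree. The main result is the following.

\begin{theorem}[Wrong way functoriality for locally faithful morphisms]\label{intromain}
Let
\begin{equation}\label{triangle}
\xymatrix{G_1\ar[r]^-f\ar[dr]_-h&G_2\ar[d]^-g\\&G_3}
\end{equation}
be a commutative diagram of locally faithful morphisms of Lie groupoids. Suppose that $G_1$ and $G_2$ have $\gamma$-elements. Then there is a canonical equivalence $\fo_h\simeq\fo_f\otimes f^*\fo_g$, and for every coefficient $B$ on $G_3$
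\[
g_!\circ f_!=h_!:K^*(G_1,B\otimes\fo_h^{-1})\longrightarrow K^*(G_3,B).
\]
If $f$ is a weak equivalence, then $\fo_f$ is trivial and $f_!=f_*\circ\gamma$, where $f_*$ is the Morita isomorphism.
\end{theorem}

The equality holds on the whole K-group, also when $\gamma\neq1$.

\subsection*{Applications, examples}

For a Lie groupoid $G$ acting on a Lie groupoid $\fX$, put $K_G^*(\fX,B)=K^*(\fX\rtimes G,B)$. Moment maps are assumed to be surjective submersions, and $T_n$ denotes the tangent bundle of the unit space of $\fX_n$ along the fibers of the moment map.

\begin{theorem}[Equivariant wrong way functoriality]\label{introequiv}
Let $\fX_1\xrightarrow{f}\fX_2\xrightarrow{g}\fX_3$ be locally faithful $G$-equivariant morphisms and $h=gf$. Then
\[
g_!\circ f_!=h_!:K_G^*(\fX_1,B\otimes\fo_h^{-1})\longrightarrow K_G^*(\fX_3,B)
\]
in each of the following cases.
\begin{enumerate}
\item $\fX_1$ and $\fX_2$ are proper, $G$ has a $\gamma$-element, and the canonical Thom classes are used.
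\item $G$ is arbitrary, the $\fX_n$ are \'etale, $T_1$ and $f^*T_2$ have $\fX_1\rtimes G$-invariant metrics, $T_2$ and $g^*T_3$ have $\fX_2\rtimes G$-invariant metrics, and the Thom classes of these metrics are used.
\end{enumerate}
When both constructions apply and $\gamma=1$, they give the same maps.
\end{theorem}

Case 2 contains the orbifold theorem of \cite{CK}, because an equivariant $spin^c$-structure includes an invariant metric. Case 1 is the new one, and it goes beyond \cite{CK} already for trivial $G$. Two examples show that some hypotheses are needed.

\begin{proposition}[Two obstructions]\label{introsharp}
\begin{enumerate}
\item There is a complex vb-groupoid $E$ over $G=SL_3(\Z)\times S^1\rightrightarrows S^1$, with trivial orientation twist, for which no isomorphism $K^*(G)\to K^*(E)$ is compatible with restriction to closed saturated subgroupoids. Thus $E$ has no K-orientation in the sense of \cite[\S2.3]{CK}.
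\item The maps $f_!$ have no functorial extension to all homomorphisms of compact Lie groups.
\end{enumerate}
\end{proposition}

\begin{remark}
\begin{itemize}
\item The main new step is in Section \ref{secThom}. Over a proper groupoid we replace a vb-groupoid by a Fredholm map between two true Hilbert representations. Spectral cuts give finite dimensional models on invariant open sets. Their Bott--Dirac operators differ on overlaps, but their low energy parts agree exactly and can be glued.
\item Several ideas are borrowed. The Bott--Dirac operator and its Gaussian ground state are used as in \cite{Ka80,ENN,HKT}. Gluing along spectral cuts appears in the index gerbe \cite{CMM} and in Furuta's vectorial bundles \cite{Go}. Dual Dirac elements already compensate for missing metrics in \cite{HS}. The Fell bundle of a vb-groupoid is in \cite{DS}. The double deformation argument of Section \ref{secDef} is that of \cite{CW,CK}. Thom twists by complexes play a similar role in algebraic geometry \cite{Kh}. The first obstruction uses Kazhdan projections in the manner of \cite{HLS}.
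\item We only treat K-theory, and the groupoids in the statements are Hausdorff. We construct no Thom class when there is neither a $\gamma$-element nor a Hilbert model in the sense of Definition \ref{defmodel}.
\end{itemize}
\end{remark}

\section{Hilbert models and Thom classes for vb-groupoids}\label{secThom}

Groupoids are second countable and locally compact, with a Haar system. They are Hausdorff, except for the deformation groupoids of Section \ref{secDef} and the vb-groupoids over them. Smoothness plays no role in the present section. Tensor products are graded and taken over the unit space, and $\one=C_0(M)$ is the trivial coefficient on $G\rightrightarrows M$. An operator on a Hilbert module over $M$ is \emph{locally compact} if its product with every function in $C_c(M)$ is compact. The standard facts (K1)--(K4) on coefficients, and the notion of real twist, are recalled in Appendix \ref{appCoeff}.

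\subsection{Vb-groupoids and Thom data}

A vb-groupoid $E\rightrightarrows E_0$ over $G\rightrightarrows M$ consists of real vector bundles $E\to G$ and $E_0\to M$, with a groupoid structure covering that of $G$. Its structure maps are linear and its source map is fiberwise onto. The core is $C=\ker s|_M$ and the core complex is $\partial=t|_C:C\to E_0$. By (K4) there is a coefficient $\cA_E$ on $G$ such that
\[
K^*(E,B)=K^*(G,B\otimes\cA_E).
\]

An equivariant map $V=(\partial:V_1\to V_0)$ of $G$-vector bundles defines a vb-groupoid $[V]=t^*V_1\oplus s^*V_0$. The arrow $(w,g,v)$ goes from $v$ to $gv+\partial w$. We call $V$ a \emph{Euclidean complex} if $V_0$ and $V_1$ are equipped with invariant metrics.

A morphism $\psi:E\to E'$ over the identity of $G$ is a \emph{quasi-isomorphism} if it is one on core complexes at each point. In that case $\psi(E_0)+\partial C'=E_0'$, and $E$ is the pull-back groupoid $E_0\times_{E_0'}E'\times_{E_0'}E_0$, so $\psi$ is a weak equivalence \cite{dHO}. The pull-back of $E'$ to $E_0\sqcup E_0'$ is a vb-groupoid over $G\times\{1,2\}^2$. Its Fell bundle is the linking bundle of an equivariant Morita equivalence $\cM_\psi$ from $\cA_E$ to $\cA_{E'}$. The same construction with more indices gives associative identifications of $\cM_{\psi'\psi}$ with the composite of $\cM_\psi$ and $\cM_{\psi'}$.

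\begin{definition}[Thom datum]
A Thom datum for $E$ is a pair $\theta=(\fo,\tau)$, where $\fo$ is a real twist on $G$ and $\tau\in KK^G(\one,\cA_E\otimes\fo)$. Multiplication by $\tau$ gives the Thom map
\[
T_\theta:K^*(G,B\otimes\fo^{-1})\to K^*(E,B).
\]
An equivalence of Thom data is an equivalence of the twists which matches the classes.
\end{definition}

Thom data can be pulled back along groupoid morphisms. A quasi-isomorphism $\psi$ transports $\theta$ to a datum $\psi_*\theta$, by means of $\cM_\psi$. Data for $E$ and $E'$ have a product $\theta\times\theta'=(\fo\otimes\fo',\tau\otimes\tau')$, which is a datum for $E\oplus E'$. A Euclidean complex $V$ has a datum $\theta_V=(\Cl(V),[D_V])$, where $D_V$ is the Bott--Dirac operator of Appendix \ref{appBott}.

\subsection{Hilbert models}

Let $\cH_0$ be a separable continuous field of real Hilbert spaces on $M$, with a continuous isometric action of $G$. A \emph{presentation} of $E$ is a family of linear maps $\Phi_g:\cH_{0,s(g)}\to E_g$ with the following properties.
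\begin{itemize}
\item Locally on $G$, the coordinates of $\Phi$ are scalar products with continuous sections of $s^*\cH_0$.
\item $\Phi$ is a groupoid morphism $G\ltimes\cH_0\to E$. We write $\phi:\cH_0\to E_0$ for the map on units.
\item $\phi(\cH_{0,x})+\partial C_x=E_{0,x}$ for all $x\in M$.
\end{itemize}
Given a presentation, put
\[
\cH_1=\{(u,c)\in\cH_0\oplus C:\phi(u)=\partial c\},\qquad \delta(u,c)=u,\qquad q(u,c)=c.
\]
The groupoid $G$ acts linearly on $\cH_1$ by
\begin{equation}\label{action}
g(u,c)=(gu,\ \Phi_g(u)\cdot c\cdot 0_{g^{-1}}),
\end{equation}
and $\delta$ is equivariant. By the third property, $(q,\phi)$ is a quasi-isomorphism from $\delta:\cH_1\to\cH_0$ to the core complex of $E$. It is induced by the morphism
\begin{equation}\label{chartmap}
[\cH_1\to\cH_0]\longrightarrow E,\qquad (w,g,u)\mapsto q(w)\cdot0_g+\Phi_g(u).
\end{equation}

Choose any metric on $C$. The map $r(u,c)=\phi(u)-\partial c$ is fiberwise onto. Hence $\cH_1$ is the range of the continuous projection $1-r^*(rr^*)^{-1}r$, which has finite corank. In particular $\cH_1$ is a continuous field. We call the metric induced from $\cH_0\oplus C$ the reference metric.

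\begin{definition}[Hilbert model]\label{defmodel}
A Hilbert model $\cH$ of $E$ is a presentation together with a $G$-invariant metric on $\cH_1$ of the form $\langle\cdot,S\cdot\rangle$ in terms of the reference metric, where $S$ is fiberwise positive and invertible and $S-1$ is locally compact. A \emph{concordance} is a Hilbert model of $E\times[0,1]$ over $G\times[0,1]$.
\end{definition}

The condition on $S$ does not depend on the metric of $C$, and the admissible metrics form a convex set. Pull-backs and direct sums of models are models. If $\psi:E\to E'$ is a quasi-isomorphism, then $\psi\Phi$ is a presentation of $E'$, and $(u,c)\mapsto(u,\psi c)$ identifies the two fields $\cH_1$. So a model of $E$ is also a model of $E'$. A Euclidean complex $V$ is a model of $[V]$.

\begin{proposition}[Existence and uniqueness of models]\label{models}
If $G$ is proper, every vb-groupoid over $G$ has a Hilbert model, and any two models are the ends of a concordance.
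\end{proposition}

\begin{proof}
Write $dk$ for the Haar system. Let $\kappa\geq0$ be a cutoff function on $M$ \cite{Tu1}: $\int_{G^x}\kappa(s(k))\,dk=1$ for all $x$, and $t$ is proper on the support of $\kappa\circ s$.

{\bf A presentation.} Choose a continuous linear splitting $\sigma_k:E_{0,s(k)}\to E_k$ of the source map. Let $\cH_{0,x}=L^2(G^x,s^*E_0)$, for any metric on $E_0$, with $(gu)(k)=u(g^{-1}k)$. For $g:x\to y$ define
\begin{align*}
\phi(u)&=\int_{G^x}\kappa(s(k))\;t\big(\sigma_k(u(k))\big)\,dk\ \in E_{0,x},\\
\Phi_g(u)&=\int_{G^x}\kappa(s(k))\;\sigma_{gk}(u(k))\cdot\sigma_k(u(k))^{-1}\,dk\ \in E_g.
\end{align*}
The kernels are continuous and have compact support in $k$, locally uniformly in $g$. This gives the first property of a presentation. Clearly $s\Phi_g(u)=\phi(u)$, and $t\Phi_g(u)=\phi(gu)$ by left invariance. Since multiplication in $E$ is linear, it commutes with the integral. The factors $\sigma_{gk}(u(k))$ then cancel, and $\Phi_{g'}(gu)\cdot\Phi_g(u)=\Phi_{g'g}(u)$.

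Take $k\in G^x$ with $\kappa(s(k))>0$. Concentrating $u$ near $k$ shows that the finite dimensional space $\phi(\cH_{0,x})$ contains the range of $t\sigma_k$. Now $E_k$ is the sum of the range of $\sigma_k$ and of $C_x\cdot0_k$, and $t:E_k\to E_{0,x}$ is onto. This gives the third property.

{\bf A metric, for any presentation.} By \eqref{action}, $w\mapsto q(k^{-1}w)$ is a finite rank operator given by scalar products with continuous sections. Therefore
\[
\|w\|_{\rm inv}^2=\|\delta w\|^2+\int_{G^x}\kappa(s(k))\,|q(k^{-1}w)|^2\,dk
\]
equals $\langle w,Sw\rangle$, where $S$ is the sum of $1-q^*q$ and a locally compact operator. This form is invariant. It is definite, because $q$ is injective on the invariant subspace $\ker\delta$. An injective compact perturbation of $1$ is invertible, so we have a model.

{\bf Concordance.} Given two models $\cH,\cH'$, use on $M\times[0,1]$ the field
\[
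C_0([0,1),\cH_0)\oplus C_0((0,1],\cH_0')
\]
with the maps $(1-a)\Phi+a\Phi'$, $a\in[0,1]$. This is a presentation whose ends are the given ones. Choose an admissible metric by the previous step. Then attach at each end a linear path to the given metric.
\end{proof}

\subsection{The Thom datum of a Hilbert model}

In this subsection $G$ is arbitrary and $\cH$ is a Hilbert model of $E$. For the reference metric, $1-\delta^*\delta$ and $1-\delta\delta^*$ have finite rank. Passing to the invariant metric replaces $\delta^*$ by $S^{-1}\delta^*$, so both operators remain locally compact. We use the invariant metric from now on.

{\bf Charts.} For rational $\lambda\in(\frac14,1)$ let $U_\lambda$ be the set of points at which $\lambda$ is not in the spectrum of $\delta^*\delta$. These sets are open and invariant, and they cover $M$. On $U_\lambda$ the spectral projections of $\delta^*\delta$ and $\delta\delta^*$ for $[0,\lambda)$ are invariant and locally compact. Their ranges are therefore vector bundles, of locally constant rank, and form a Euclidean complex
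$V^\lambda=(\delta:V_1^\lambda\to V_0^\lambda)$.
Since $\delta$ is invertible between the orthogonal complements, \eqref{chartmap} restricts to a quasi-isomorphism $\psi_\lambda:[V^\lambda]\to E|_{U_\lambda}$. For $\lambda<\mu$ we have on $U_\lambda\cap U_\mu$ an orthogonal sum of complexes
\begin{equation}\label{overlap}
V^\mu=V^\lambda\oplus W,\qquad W=W^{\lambda\mu}.
\end{equation}
The differential of $W$ is invertible, with singular values $>\frac12$. For $\lambda<\mu<\nu$ we have $W^{\lambda\nu}=W^{\lambda\mu}\oplus W^{\mu\nu}$.

{\bf The twist.} By Lemma \ref{bott}(2), $\Cl(W)=\mathrm{End}(\Lambda W_0)$. So $\cN_{\mu\lambda}=\Cl(V^\lambda)\otimes\Lambda W_0$ is an equivariant real Morita equivalence between $\Cl(V^\mu)$ and $\Cl(V^\lambda)$. Let $\cN_{\lambda\mu}$ be its dual and $\cN_{\lambda\lambda}=\Cl(V^\lambda)$. The wedge product gives associative multiplications between these bimodules. Define $\fo_\cH$ as the $C^*$-completion of the algebra of finite matrices with entries in $C_0(U_\mu\cap U_\lambda,\cN_{\mu\lambda})$. Its $\lambda$-th row $\cN_\lambda$ is a Morita equivalence from $\Cl(V^\lambda)$ to $\fo_\cH|_{U_\lambda}$. Hence $\fo_\cH$ is a real twist, and $\cN_\mu=\cN_\lambda\otimes\Lambda W_0$ on overlaps.

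{\bf Low energy parts.} Let $\chi(x)=\max(-1,\min(x,1))$. For an invariant odd regular self-adjoint operator $D$ on an equivariant Hilbert module $X$, put
\[
X^\flat=\overline{\{h(D)\xi:\ h\in C_0((-1,1)),\ \xi\in X\}}.
\]
On $X^\flat$ we have $D=\chi(D)$. Suppose that all these $h(D)$ are locally compact on $X$. They are then locally compact on $X^\flat$, as one sees by writing $h$ as a product of three such functions. Moreover
\begin{equation}\label{cut}
[X^\flat,D]=[X,\chi(D)]
\end{equation}
in equivariant KK-theory. A homotopy is given by $\chi(D)$ acting on the module $\{\xi\in C([0,1],X):\xi(0)\in X^\flat\}$.

{\bf The class.} The module $X_\lambda=\cM_{\psi_\lambda}\otimes\cN_\lambda$ is a Morita equivalence from $\cA_{[V^\lambda]}\otimes\Cl(V^\lambda)$ to $(\cA_E\otimes\fo_\cH)|_{U_\lambda}$. So $D_\lambda:=D_{V^\lambda}$ acts on it, with locally compact resolvent. The inclusion $[V^\lambda]\to[V^\mu]$ induces the standard Morita equivalence between $\cA_{[V^\lambda]}$ and $\cA_{[V^\mu]}=\cA_{[V^\lambda]}\otimes\cK(L^2W_0)$. Since $\psi_\mu$ extends $\psi_\lambda$, we get on $U_\lambda\cap U_\mu$
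\[
X_\mu=X_\lambda\otimes L^2(W_0,\Lambda W_0),\qquad D_\mu=D_\lambda\otimes1+1\otimes D_W .
\]
These identifications are associative on triple overlaps.

By Lemma \ref{bott}(2), the kernel of $D_W$ is spanned by an even invariant unit section $\Omega_W$, and $D_W^2\geq1$ on its complement. Since $D_\mu^2=D_\lambda^2\otimes1+1\otimes D_W^2$, we obtain
\[
h(D_\mu)=h(D_\lambda)\otimes|\Omega_W\rangle\langle\Omega_W|\qquad\text{for }h\in C_0((-1,1)).
\]
Hence $\xi\mapsto\xi\otimes\Omega_W$ is an equivariant unitary $X_\lambda^\flat\to X_\mu^\flat$ which intertwines $D_\lambda$ and $D_\mu$. These unitaries satisfy the cocycle condition, because $\Omega_{W\oplus W'}=\Omega_W\otimes\Omega_{W'}$.

The pairs $(X_\lambda^\flat,D_\lambda)$ therefore glue to a countably generated equivariant Hilbert $\cA_E\otimes\fo_\cH$-module $X$ with an invariant odd self-adjoint contraction $F$. A partition of unity on $M$ shows that $1-F^2$ is locally compact. We define
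\[
\tau_\cH=[X,F],\qquad\theta_\cH=(\fo_\cH,\tau_\cH).
\]

\begin{theorem}[Thom isomorphism for Hilbert models]\label{modelThom}
\begin{enumerate}
\item The datum $\theta_\cH$ commutes with pull-backs and with quasi-isomorphisms.
\item On $U_\lambda$ it is equivalent to $\psi_{\lambda*}\theta_{V^\lambda}$. If $\cH$ is a Euclidean complex $V$, it is equivalent to $\theta_V$.
\item $\theta_{\cH\oplus\cH'}\simeq\theta_\cH\times\theta_{\cH'}$.
\item The Thom map of $\theta_\cH$ is an isomorphism for every coefficient.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Each step of the construction is fiberwise. A quasi-isomorphism $\psi$ leaves the charts unchanged and composes $\cM_{\psi_\lambda}$ with $\cM_\psi$.

2. The first assertion is \eqref{cut}. For the second, add $V$ itself as a largest chart, defined on all of $M$. Then \eqref{overlap} still holds, and \eqref{cut} applies to this chart.

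3. The charts of the sum are the complexes $V^\lambda\oplus V'^\lambda$ on $U_\lambda\cap U'_\lambda$. This identifies the twists. The square of the operator of such a chart is $D_\lambda^2\otimes1+1\otimes D_\lambda'^2$, so its low energy part lies in $X_\lambda^\flat\otimes X_\lambda'^\flat$. Thus the cycle of the sum is the low energy part of $\Sigma=F\otimes1+1\otimes F'$ on $X\otimes X'$. By \eqref{cut} its class is $[X\otimes X',\chi(\Sigma)]$.

Put $y=F^2\otimes1$ and $y'=1\otimes F'^2$. They define a nondegenerate action of $C_0([0,1)^2)$ by locally compact operators. Apply the formula of \cite{BJ} for exterior products to the invariant unbounded operators $F(1-F^2)^{-1/2}$ and $F'(1-F'^2)^{-1/2}$. It represents $\tau_\cH\otimes\tau_{\cH'}$ by the bounded transform of their sum, namely
\[
R=\Big(\frac{1-y'}{1-yy'}\Big)^{1/2}F\otimes1+\Big(\frac{1-y}{1-yy'}\Big)^{1/2}1\otimes F'.
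\]
Now $\chi(\Sigma)$ is $\Sigma$ times a positive function of $y+y'$. So $Q=R\chi(\Sigma)+\chi(\Sigma)R$ is a nonnegative function of $(y,y')$. The operators
\[
(1+Q\sin a\cos a)^{-1/2}(R\cos a+\chi(\Sigma)\sin a),\qquad 0\leq a\leq\pi/2,
\]
form an invariant operator homotopy from $R$ to $\chi(\Sigma)$, as in \cite{Sk}.

4. As twists are invertible, we must show that multiplication by $\tau_\cH$,
\[
K^*(G,B)\to K^*(G,B\otimes\cA_E\otimes\fo_\cH),
\]
is bijective for every $G$-$C^*$-algebra $B$. Maximal tensor products and crossed products are exact and continuous. Both sides are therefore homology theories in $B$ which commute with inductive limits. The map is natural in $B$, so it commutes with boundary maps, these being defined by mapping cones.

If $B=C_0(U_\lambda)B$, the map is bijective by part 2 and Lemma \ref{bott}(3). In general, enumerate the charts and let $B_n=C_0(U_{\lambda_1}\cup\dots\cup U_{\lambda_n})B$. The quotient $B_n/B_{n-1}$ is of the preceding kind, for $\lambda=\lambda_n$. The five lemma gives the result for $B_n$, and $B$ is the inductive limit of the $B_n$.
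\end{proof}

\subsection{Canonical Thom classes}

\begin{corollary}\label{proper}
Over a proper groupoid, the data of any two models of $E$ are canonically equivalent. The resulting datum $\theta_E$ is compatible with pull-backs to proper groupoids, with quasi-isomorphisms and with direct sums.
\end{corollary}

\begin{proof}
Take a concordance. By Lemma \ref{twists} its twist is pulled back from $G$. This gives an equivalence between the twists at the two ends, and the class of the concordance is a homotopy between the two Thom classes.

Two concordances with the same ends glue to a model over $G\times S^1$. By Proposition \ref{models} this model is concordant to a constant one, so its twist is pulled back from $G$. The two equivalences therefore agree. Transitivity follows by concatenation. The compatibilities follow from Theorem \ref{modelThom}, since the three operations also apply to concordances.
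\end{proof}

Now let $G$ be arbitrary. Let $Z_G$ be the space of positive measures of mass in $(\frac12,1]$ supported in a single fiber $G^x$, with the weak topology. It is a second countable, locally compact, proper $G$-space \cite[\S6]{Tu1}. Its fibers over $M$ are convex and $x\mapsto\delta_{1_x}$ is a section, so it is fiberwise contractible. Every morphism $\varphi:Q\to G$ from a proper groupoid factors through $Z_G\rtimes G$: send a unit $x$ of $Q$ to the image under $\varphi$ of the measure $\kappa(s(k))\,dk$ on $Q^x$.

\begin{definition}[Orientation twist]
Let $p:Z_G\rtimes G\to G$ be the projection. The twist $\fo_E$ is the real twist on $G$ obtained by descending the twist of $\theta_{p^*E}$ with Lemma \ref{twists}.
\end{definition}

Let $\varphi:G'\to G$ be any morphism. The $G'$-space $Y=Z_{G'}\times_MZ_G$ is proper and fiberwise contractible. On $Y\rtimes G'$, both $\varphi^*\fo_E$ and $\fo_{\varphi^*E}$ become twists of models of the same vb-groupoid. Corollary \ref{proper} and Lemma \ref{twists} then give a canonical equivalence $\varphi^*\fo_E\simeq\fo_{\varphi^*E}$. Compatibility with composition is checked in the same way on a triple fiber product. The equivalences for sums and quasi-isomorphisms descend likewise, and $\fo_E\simeq\fo_\cH$ whenever $E$ has a model $\cH$.

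\begin{definition}[$\gamma$-element, \cite{Ka88,Tu1}]\label{defgamma}
A $\gamma$-element for $G$ is a class $\gamma_G=\eta\otimes_P\alpha\in KK^G(\one,\one)$ whose pull-back to $Z_G\rtimes G$ is $1$. Here $P$ is a $Y\rtimes G$-algebra for some proper $G$-space $Y$, $\eta\in KK^G(\one,P)$ and $\alpha\in KK^G(P,\one)$.
\end{definition}

By the factorization above, $\varphi^*\gamma_G=1$ for every morphism $\varphi$ from a proper groupoid.

\begin{proposition}[Canonical Thom class]\label{canonical}
Suppose $G$ has a $\gamma$-element. There is a unique $\tau_E\in KK^G(\one,\cA_E\otimes\fo_E)$ such that $\gamma_G\tau_E=\tau_E$ and such that, for every morphism $\varphi$ from a proper groupoid, $\varphi^*\tau_E$ is the class of Corollary \ref{proper}. It has the following properties.
\begin{enumerate}
\item $\tau_{\varphi^*E}=\gamma_{G'}\,\varphi^*\tau_E$ for every $\varphi:G'\to G$ such that $G'$ has a $\gamma$-element.
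\item $\tau_{E\oplus E'}=\tau_E\otimes\tau_{E'}$.
\item Quasi-isomorphisms preserve $\theta_E=(\fo_E,\tau_E)$.
\item If $E$ has a model $\cH$, then $\tau_E=\gamma_G\tau_\cH$. In particular $\tau_0=\gamma_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p:Y\rtimes G\to G$ be the projection and $A$ a coefficient on $G$. A class $x\in KK^{Y\rtimes G}(\one,p^*A)$ can be tensored with $P$ over $Y$. Forgetting $Y$ then gives $x_P\in KK^G(P,P\otimes A)$. Put
\[
\Lambda(x)=\eta\otimes_Px_P\otimes_{P\otimes A}(\alpha\otimes1_A)\in KK^G(\one,A).
\]
Since exterior products commute, $\Lambda(p^*z)=\gamma_Gz$. Taking for $z$ any $\gamma$-element shows that $\gamma_G$ is idempotent and unique. The same formula shows that a class fixed by $\gamma_G$ is determined by its pull-back under $p$. This proves uniqueness.

For existence, let $\tau_E=\gamma_G\Lambda(\tau_{p^*E})$. Let $\varphi:Q\to G$ be a morphism with $Q$ proper. Let $p'$ and $\varphi'$ be the projections of $(Q^{(0)}\times_MY)\rtimes Q$ to $Q$ and to $Y\rtimes G$. Define $\Lambda'$ by pulling back $P,\eta,\alpha$ under $\varphi$. Corollary \ref{proper} gives $\varphi'^*\tau_{p^*E}=p'^*\tau_{\varphi^*E}$, whence
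\[
\varphi^*\tau_E=\Lambda'(p'^*\tau_{\varphi^*E})=(\varphi^*\gamma_G)\,\tau_{\varphi^*E}=\tau_{\varphi^*E}.
\]
In each of the four properties, both sides are fixed by the $\gamma$-element and have the same pull-backs to proper groupoids. They are equal by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introThom}]
Let $T_E$ be the Thom map of $\theta_E$. For the coefficient $B\otimes P$ it is a Thom map for $\theta_{p^*E}$ on the proper groupoid $Y\rtimes G$. It is therefore bijective, by Theorem \ref{modelThom}(4). The maps $T_E$ commute with multiplication by $\eta$ and by $\alpha$, whose composite is the idempotent $\gamma_G$. So the restriction of $T_E$ to the images of $\gamma_G$ is a retract of an isomorphism, and is an isomorphism. For the last assertion, Tu \cite{Tu2} proves that $1$ is a $\gamma$-element whenever $G$ is a-T-menable, meaning that it acts properly by isometries on a continuous field of affine Hilbert spaces, and that amenable groupoids have this property.
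\end{proof}

\begin{lemma}\label{gammapull}
Let $\varphi:G'\to G$ be a morphism such that $(\varphi,t,s):G'\to G\times M'\times M'$ is a proper map. If $G$ has a $\gamma$-element, then $\varphi^*\gamma_G$ is a $\gamma$-element for $G'$.
\end{lemma}

\begin{proof}
The $G'$-space $M'\times_MY$ is proper. Indeed, if a point and its image under $g'$ stay in a compact set, then so do $\varphi(g')$, $t(g')$ and $s(g')$, and hence $g'$. So $\varphi^*\gamma_G$ has the required factorization. It becomes $1$ on the proper groupoid $Z_{G'}\rtimes G'$.
\end{proof}

\section{Deformation indices and functoriality}\label{secDef}

\subsection{Normal and deformation groupoids of an immersion}

By an \emph{immersion} $j:G\to H$ we mean a Lie groupoid morphism which is an immersion of manifolds and is injective on units. We recall from \cite{HS,CK} the normal vb-groupoid $N(j)=j^*TH/TG$ and the deformation groupoid
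\[
\dnc(j)=N(j)\times\{0\}\ \sqcup\ H\times\R^* .
\]
Suppose $j$ is given near an arrow of $G$ by $x\mapsto(x,0)$, in coordinates $(x,y)$ on $H$. Then $\dnc(j)$ has coordinates $(x,y',a)$ with $y=ay'$. It is a locally Hausdorff Lie groupoid with Hausdorff unit space, and it has a natural morphism to $H$. We pull coefficients back along this morphism. When taking K-theory we restrict all deformation parameters to $[0,1]$.

The kernel of the restriction to $a=0$ is the contractible algebra $C_0((0,1])\otimes C^*(H,B)$. Hence $r_0$ is invertible in K-theory, and the deformation index is
\[
\Ind_j=r_1r_0^{-1}:K^*(N(j),B)\to K^*(H,B).
\]
Given a Thom datum $\theta_j=(\fo_j,\tau_j)$ for $N(j)$, we put
\[
j_\natural=\Ind_j\circ T_{\theta_j}:K^*(G,B\otimes\fo_j^{-1})\to K^*(H,B).
\]

\begin{lemma}[Morita invariance]\label{morita}
Let $w:H\to H'$ be a weak equivalence such that $j$ and $wj$ are immersions. The induced map $\psi:N(j)\to N(wj)$ is a quasi-isomorphism. If $\theta_{wj}=\psi_*\theta_j$, then $(wj)_\natural=w_*\circ j_\natural$.
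\end{lemma}

\begin{proof}
The core complex of $TH$ is the anchor map of the Lie algebroid. Its kernel and cokernel are the isotropy Lie algebra and the normal space to the orbit, and $w$ induces isomorphisms on both. The five lemma gives the first assertion.

It follows that $\dnc(j)\to\dnc(wj)$ is a weak equivalence for each value of $a$. Being a weak equivalence means that one map is a surjective submersion and another is a diffeomorphism. Both conditions can be checked fiberwise for manifolds that submerge onto $\R$. So $\dnc(j)\to\dnc(wj)$ is a weak equivalence. Its Morita isomorphism commutes with $r_0$ and $r_1$, which gives $\Ind_{wj}\circ\psi_*=w_*\circ\Ind_j$. Finally $T_{\psi_*\theta_j}=\psi_*\circ T_{\theta_j}$, by the definition of $\cM_\psi$ through the linking groupoid.
\end{proof}

\subsection{Functoriality for immersions}

Let $G_1\xrightarrow{i}G_2\xrightarrow{j}G_3$ be immersions and $k=ji$. There is an exact sequence $0\to N(i)\to N(k)\to i^*N(j)\to0$. The deformation groupoid $L$ of the inclusion $N(i)\to N(k)$ is a vb-groupoid over $G_1\times[0,1]$, with ends
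\[
L_0=N(i)\oplus i^*N(j),\qquad L_1=N(k).
\]

\begin{definition}[Compatible data]
Thom data $\theta_i,\theta_j,\theta_k$ are compatible if we are given a Thom datum $\theta_L$ for $L$ and equivalences of its ends with $\theta_i\times i^*\theta_j$ and $\theta_k$. By Lemma \ref{twists} this determines an equivalence $\fo_k\simeq\fo_i\otimes i^*\fo_j$.
\end{definition}

\begin{theorem}[Pushforward functoriality for immersions]\label{immersions}
For arbitrary Lie groupoids and compatible Thom data, $j_\natural\circ i_\natural=k_\natural$.
\end{theorem}

\begin{proof}
Near an arrow of $G_1$ choose coordinates $(x,y,z)$ on $G_3$ in which the local images of $G_2$ and $G_1$ are $\{z=0\}$ and $\{y=z=0\}$. Then $\dnc(k)$ has coordinates $(x,y',z',a)$, and the morphism $J:\dnc(i)\to\dnc(k)$ induced by $j$ is the inclusion of $\{z'=0\}$. For $a\neq0$ it is $j$. So $J$ is an immersion.

{\bf The normal groupoid of $J$.} Let $\beta:\dnc(i)\to G_2$ be the natural morphism. The normal differential of $\dnc(k)\to G_3$ is a morphism $N(J)\to\beta^*N(j)$, given in the coordinates by $z'\mapsto az'$. After division by $a$ it extends to a vector bundle isomorphism
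\begin{equation}\label{NJ}
N(J)\cong\beta^*N(j).
\end{equation}
The resulting map $N(J)\to N(j)$ is multiplicative on the dense set $a\neq0$. As $N(j)$ is Hausdorff, it is multiplicative everywhere. At $a=0$, \eqref{NJ} is the usual identification of the normal groupoid of $N(i)\to N(k)$ with $L_0$. Thus $\beta^*\theta_j$ is a Thom datum for $N(J)$, and no hypothesis on $\dnc(i)$ is needed.

{\bf The indices.} The groupoid $\dnc(J)$ has two parameters $(a,b)$. Its restrictions to the corners and edges of $[0,1]^2$ are as follows, with $a$ horizontal and $b$ increasing downwards:
\[
\xymatrix@C=4pc{
L_0\ar@{-}[r]^-{N(J)}\ar@{-}[d]_-{L}&N(j)\ar@{-}[d]^-{\dnc(j)}\\
N(k)\ar@{-}[r]_-{\dnc(k)}&G_3 .}
\]
The restriction to $b=0$ and the further restriction to $a=0$ have cones as kernels. Hence restriction to the corner $L_0$ is invertible in K-theory. Let $\Delta_J$ and $\Delta_L$ be the maps $r_1r_0^{-1}$ of the edges $N(J)$ and $L$. Computing $r_{(1,1)}r_{(0,0)}^{-1}$ along the two sides of the square gives
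\begin{equation}\label{e1}
\Ind_j\circ\Delta_J=\Ind_k\circ\Delta_L .
\end{equation}

{\bf The Thom maps.} Let $T'$ be the Thom map of the pull-back of $\theta_j$ to $N(i)$. The Thom map of $\beta^*\theta_j$ commutes with restriction to $a=0$ and $a=1$, by (K2). Therefore
\begin{equation}\label{e2}
T_{\theta_j}\circ\Ind_i=\Delta_J\circ T'.
\end{equation}
By (K4), $T'$ is multiplication by $i^*\tau_j$ on the K-theory of $G_1$, with $\cA_{N(i)}$ included in the coefficient. Hence $T'\circ T_{\theta_i}=T_{\theta_i\times i^*\theta_j}$. The Thom map of $\theta_L$ also commutes with restriction to the ends, so
\begin{equation}\label{e3}
\Delta_L\circ T'\circ T_{\theta_i}=T_{\theta_k}.
\end{equation}
Using \eqref{e2}, \eqref{e1} and \eqref{e3} in turn,
\[
j_\natural i_\natural=\Ind_j\,\Delta_J\,T'\,T_{\theta_i}=\Ind_k\,\Delta_L\,T'\,T_{\theta_i}=k_\natural .\qedhere
\]
\end{proof}

\subsection{Functoriality for locally faithful morphisms}

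Let $f:G\to H$ be a morphism of Lie groupoids. At an arrow of $G$, right translation identifies $\ker ds\cap\ker dt$ with the isotropy Lie algebra at the target. It identifies $\ker d\tilde f$ with the kernel of $df$ on this Lie algebra. So $f$ is locally faithful if and only if \eqref{ftilde} is an immersion, and locally faithful morphisms are stable under composition.

\begin{definition}[Gysin map]
Let $f$ be locally faithful and let $\theta_f$ be a Thom datum for $N_f=N(\tilde f)$. With $m:H\times M^2\to H$ the projection, put $f_!=m_*\circ\tilde f_\natural$. If $G$ has a $\gamma$-element we use the canonical datum, unless stated otherwise.
\end{definition}

For a triangle \eqref{triangle}, with unit spaces $M_1,M_2,M_3$, consider the immersions
\begin{equation}\label{ijk}
G_1\xrightarrow{\ i=\tilde f\ }G_2\times M_1^2\xrightarrow{\ j=\tilde g\times\mathrm{Id}\ }G_3\times M_2^2\times M_1^2,\qquad k=ji.
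\end{equation}
The projection $w$ which forgets $M_2^2$ is a weak equivalence, and $wk=\tilde h$. Data $\theta_f,\theta_g,\theta_h$ give data for $i,j,k$: we take $\theta_f$, the pull-back of $\theta_g$, and the datum corresponding to $\theta_h$ under $N(k)\to N_h$. We call $\theta_f,\theta_g,\theta_h$ compatible if these are.

\begin{corollary}\label{general}
For arbitrary Lie groupoids and compatible data, $g_!\circ f_!=h_!$.
\end{corollary}

\begin{proof}
Let $m'$ be the projection of $G_3\times M_2^2\times M_1^2$ to $G_3$. We have $\dnc(j)=\dnc(\tilde g)\times M_1^2$, with the datum pulled back. So $j_\natural$ corresponds to $\tilde g_\natural$ under the Morita isomorphisms which remove $M_1^2$. This gives $g_!f_!=m'_*j_\natural i_\natural$. By Theorem \ref{immersions} this is $m'_*k_\natural$, and by Lemma \ref{morita} applied to $w$ it is $h_!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intromain}]
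We check that the canonical data are compatible. By Lemma \ref{gammapull}, the pull-back of $\gamma_{G_1}$ is a $\gamma$-element for $G_1\times[0,1]$. So $L$ has a canonical datum. By Proposition \ref{canonical}(1), its ends are the canonical data of $L_0$ and $L_1$. The second corresponds to $\theta_h$, by Proposition \ref{canonical}(3). For the first, $i^*N(j)=f^*N_g$, and
\[
\tau_{L_0}=\tau_{N_f}\otimes\tau_{f^*N_g}=\tau_{N_f}\otimes\gamma_{G_1}f^*\tau_{N_g}=\tau_{N_f}\otimes f^*\tau_{N_g},
\]
because $\gamma_{G_1}$ fixes $\tau_{N_f}$. Corollary \ref{general} now gives $g_!f_!=h_!$.

If $f$ is a weak equivalence, so is $\tilde f$. Apply Lemma \ref{morita} to the identity immersion of $G_1$ and to $w=\tilde f$. It shows that $0\to N_f$ is a quasi-isomorphism, so $\fo_f$ is trivial. Since $\tau_0=\gamma_{G_1}$, it also gives $\tilde f_\natural=\tilde f_*\circ\gamma_{G_1}$. Hence $f_!=f_*\circ\gamma_{G_1}$.
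\end{proof}

\section{Examples, applications}

\subsection{Equivariant wrong way functoriality}

\begin{proof}[Proof of Theorem \ref{introequiv}]
Put $G_n=\fX_n\rtimes G$, as in \cite[Appendix A]{CK}. The induced morphisms between the $G_n$ have the same kernels on isotropy groups as $f,g,h$. So they are locally faithful.

{\bf Case 1.} As $\fX_n$ is proper for $n=1,2$, the projection $G_n\to G$ satisfies the hypothesis of Lemma \ref{gammapull}. Theorem \ref{intromain} applies.

{\bf Case 2.} In \eqref{ftilde} and \eqref{ijk} we may use pair groupoids along the fibers of the moment maps, formed before taking the semi-direct product. For instance, $G_2\times M_1^2$ is replaced by
\[
(\fX_2\times_{G^{(0)}}M_1\times_{G^{(0)}}M_1)\rtimes G .
\]
The new groupoids map to the old ones by weak equivalences. By Lemma \ref{morita} the normal groupoids, and hence $L$, change only by quasi-isomorphisms.

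As $\fX_n$ is \'etale, $T_n$ is a representation of $G_n$, and $df$ and $dg$ are equivariant. We omit pull-backs. Over $G_1$, the tangent groupoids along the fibers over $G$ of the three groupoids in \eqref{ijk} are
\[
[0\to T_1],\qquad[T_1\to T_1\oplus T_2],\qquad[T_1\oplus T_2\to T_1\oplus T_2\oplus T_3].
\]
The differentials are the inclusions, and $di$ and $dj$ are the chain maps given by the graphs of $df$ and $dg$. Take the quotients, use the coordinates $(v_2-df\,v_1,\ v_3-dg\,v_2)$, and change the sign of the cores. We find $N(i)=[T_1\xrightarrow{df}T_2]$, as in \cite[\S3.2]{CK}. The same holds for $g$ and $h$, and these Euclidean complexes define $\theta_f,\theta_g,\theta_h$. We also find that $L$ is given by
\[
\partial_b:T_1\oplus T_2\to T_2\oplus T_3,\qquad\partial_b(w_1,w_2)=(df\,w_1-b\,w_2,\ dg\,w_2).
\]

At $b=0$ this is the sum of the complexes of $f$ and $g$, and we use the sum metric. At $b=1$ it is the sum of two subcomplexes. The first is $T_1\xrightarrow{dh}T_3$, embedded by $w_1\mapsto(w_1,df\,w_1)$ and $v_3\mapsto(0,v_3)$. The second is the acyclic complex $0\oplus T_2\to\partial_1(0\oplus T_2)$, which is the kernel of $N(k)\to N_h$. At $b=1$ we choose invariant metrics which make this sum orthogonal, are the given ones on the first summand, and make the second differential isometric. The second summand then appears in no chart.

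Interpolating the metrics linearly makes $L$ a Euclidean complex. By Theorem \ref{modelThom}, the ends of its datum are $\theta_f\times f^*\theta_g$ and the datum corresponding to $\theta_h$. Corollary \ref{general} applies.

The last assertion is Proposition \ref{canonical}(4).
\end{proof}

\begin{remark}
In case 2, an equivariant $spin^c$-structure trivializes the complexified twist up to degree. The proof of Lemma \ref{bott}(3) shows that the Thom map is then the composite of Bott periodicity, the Fourier transform and the deformation of $df$ to $0$. Up to orientation conventions this is the map of \cite[Appendix B]{CK}, so the Gysin maps are those of \cite{CK}.
\end{remark}

\subsection{A vb-groupoid without a finite dimensional model}

Even over a compact Lie groupoid, Theorem \ref{introThom} cannot be reduced to a single Euclidean complex. Let $G\rightrightarrows S^1$ be the bundle of groups $\mathbb T^2$ with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, a standard example of a proper groupoid with few representations. The weights of a $G$-vector bundle form a finite subset of $\Z^2$ invariant under the monodromy. So all weights are zero.

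Let $\rho:S^1\to[0,1]$ be smooth and vanish at exactly one point $z_0$. On an interval around $z_0$ choose a nontrivial character $\ell$ of the torus, and form $[\CC_\ell\xrightarrow{\rho}\CC_\ell]$. Away from $z_0$, the map $(t,s)$ identifies it with the product of $G$ and the pair groupoid of $\CC$. So it extends to a vb-groupoid $E$ over $G$. The isotropy group at $z_0$ acts on $\ker\partial$ through $\ell$, and quasi-isomorphisms preserve this action. Hence no chain of quasi-isomorphisms links $E$ to a complex of $G$-vector bundles.

\subsection{The two obstructions}

\begin{proof}[Proof of Proposition \ref{introsharp}]
1. Let $\Gamma=SL_3(\Z)$ act on $V=\CC^3$. Take $\rho$ and $z_0$ as above, a point $z_1\neq z_0$, and $E=[V\xrightarrow{\rho}V]$ over $G=\Gamma\times S^1$. Deforming $\rho$ to $1$ makes $E$ acyclic, so $\fo_E$ is trivial by Lemma \ref{twists}.

The restrictions $K^*(G)\to K^*(\Gamma)$ at $z_0$ and $z_1$ are equal. Suppose an isomorphism $K^*(G)\to K^*(E)$ were compatible with isomorphisms over $z_0$ and $z_1$. Then the restrictions of $K^*(E)$ to these two points would have the same kernel. We show that they do not.

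We have $C^*(E)=A\rtimes\Gamma$, with an equivariant extension
\[
0\to C_0(S^1\setminus\{z_0\})\otimes\cK(L^2V)\to A\to C_0(V\times V^*)\to0 .
\]
Every finite $\Gamma$-invariant measure on $V$ is concentrated at $0$. Indeed, the powers of the elementary matrix $1+e_{mn}$ send each vector with $v_n\neq0$ to infinity, and Poincar\'e recurrence applies. The same holds on $V^*$. An invariant positive trace class operator on $L^2V$ defines a finite invariant measure on $V$ without atoms, so it is zero. Hence every invariant state of $A$ vanishes on the ideal. It must then be the character $\varepsilon$ of evaluation at the origin of $V\times V^*$.

Since $\Gamma$ has property (T), there is a projection $p\in C^*(\Gamma)$ which acts in each unitary representation as the projection onto the invariant vectors. Let $\xi$ be an invariant unit vector in a nondegenerate covariant representation of $(A,\Gamma)$. Its state on $A$ is $\varepsilon$, so $\|x\xi-\varepsilon(x)\xi\|^2=0$ for $x\in A$. Thus $xp=\varepsilon(x)p$ in the multiplier algebra of $A\rtimes\Gamma$.

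Choose $x$ with $\varepsilon(x)=1$ which vanishes over $z_1$. Then $p=xp$ belongs to $A\rtimes\Gamma$ and restricts to $0$ over $z_1$. The character of $A\rtimes\Gamma$ given by $\varepsilon$ and the trivial representation factors through the fiber over $z_0$, and it sends $p$ to $1$. So the class $[p]$ has nonzero restriction over $z_0$.

2. Consider $1\xrightarrow{f}\mathbb T\xrightarrow{g}1$. Here $N_f=[\R\to0]$, so $f_!:K^*(1)\to K^*(\mathbb T)$ has odd degree. Both groups are concentrated in even degree, hence $f_!=0$. No map $g_!$ can satisfy $g_!f_!=\mathrm{Id}$.
\end{proof}

\appendix

\section{Coefficients and twists}\label{appCoeff}

\subsection{Coefficients}

A \emph{coefficient} on $G$ is a separable, saturated, $\Z/2$-graded upper semicontinuous Fell bundle $B$, for example the bundle of a graded $G$-$C^*$-algebra. We write $K^*(G,B)$ for the graded K-theory of its maximal section algebra $C^*(G,B)$. We use the following known facts.

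\begin{enumerate}
\item[(K1)] On a Hausdorff groupoid every coefficient is canonically Morita equivalent to a $G$-$C^*$-algebra \cite{IKSW}. The construction respects gradings. Through it, Le Gall's $KK^G$ \cite{LG} applies to coefficients. This theory has a composition product, a commutative exterior product, and pull-backs along generalized morphisms which respect both.

\item[(K2)] By descent, $x\in KK^G(A,A')$ gives maps $K^*(G,B\otimes A)\to K^*(G,B\otimes A')$, called multiplication by $x$. They respect products and are natural in $B$. In particular they commute with restriction to closed invariant sets. Descent is also available for locally Hausdorff groupoids \cite[\S7]{Mac}. On these we only use algebras and classes pulled back from Hausdorff groupoids.

\item[(K3)] A weak equivalence $w:G\to H$ of Lie groupoids, possibly locally Hausdorff, gives a Morita equivalence of maximal crossed products \cite{MW}. Hence it gives an isomorphism $w_*:K^*(G,w^*B)\to K^*(H,B)$. These isomorphisms respect composition, restriction to closed invariant sets, and multiplication by classes pulled back from $H$.

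\item[(K4)] A vb-groupoid $\pi:E\to G$ is a groupoid fibration. Convolution turns completions of the spaces $C_c(E_g)$, taken with half-densities, into a Fell bundle $\cA_E$. Its fiber at a unit $x$ is $C_0(E_{0,x})\rtimes C_x$. The theorem on iterated crossed products of \cite{BM}, which allows locally Hausdorff groupoids, gives
\[
C^*(E,\pi^*B)=C^*(G,B\otimes\cA_E);
\]
see also \cite[Appendix]{DS}. By construction $\cA_{\varphi^*E}=\varphi^*\cA_E$ and $\cA_{E\oplus E'}=\cA_E\otimes\cA_{E'}$. Under this isomorphism, multiplication by $\pi^*x$ is multiplication by $x$. Indeed, the isomorphism applied to the linking algebra of a cycle for $x$ identifies the two descended modules, and on both the operator acts pointwise.
\end{enumerate}

\subsection{Real twists}

A \emph{real twist} is a real coefficient whose unit algebra is, locally on $M$, Morita equivalent to a constant real Clifford algebra. We complexify it when we take K-theory. Twists are invertible for the tensor product. An \emph{equivalence} of twists is an isomorphism class of equivariant graded real Morita equivalences.

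A $G$-space $Y\to M$ is \emph{fiberwise contractible} if it deforms, over $M$, onto a continuous section. No equivariance is required of the section or of the deformation.

\begin{lemma}\label{twists}
If $Y$ is fiberwise contractible, pull-back is an equivalence from the category of real twists on $G$ and their equivalences to the corresponding category on $Y\rtimes G$. This applies in particular to $G\times[0,1]$.
\end{lemma}

\begin{proof}
Trivialize the unit algebra on an open cover of $M$. A real twist then consists of an invariant locally constant function $M\to\Z/8$ and a graded central extension by $\{\pm1\}$ of the groupoid of the cover. As in \cite{DK}, and by the description of extensions in \cite{Tu4}, the set of equivalence classes is naturally
\[
H^0(G,\Z/8)\times H^1(G,\Z/2)\times H^2(G,\Z/2).
\]
The self-equivalences of a twist are the classes of equivariant graded Euclidean line bundles, and form the group $H^0(G,\Z/2)\times H^1(G,\Z/2)$. Here cohomology is sheaf cohomology of the nerve. Each map $(Y\rtimes G)^{(n)}=Y\times_MG^{(n)}\to G^{(n)}$ is a homotopy equivalence. By the spectral sequence of a simplicial space, pull-back is an isomorphism on cohomology with constant coefficients.
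\end{proof}

\section{The Thom isomorphism for Euclidean complexes}\label{appBott}

Let $V=(\partial:V_1\to V_0)$ be a Euclidean complex over any groupoid $G$. Then $\cA_{[V]}$ is the $G$-$C^*$-algebra $C_0(V_0)\rtimes V_1$. Let $\Cl(V)$ be the real Clifford bundle of $V_0\oplus V_1$ in which $\cl(v)$ is self-adjoint with square $|v|^2$ for $v\in V_0$, and $\cl(w)$ is skew-adjoint with square $-|w|^2$ for $w\in V_1$.

Take orthonormal bases $(e_m)$ of $V_0$ and $(e'_n)$ of $V_1$. Let $x_m$ be the coordinates on $V_0$. Let $\nabla_n$ be the skew-adjoint generators of the translations, normalized by $[\nabla_n,x_m]=\langle e_m,\partial e'_n\rangle$. The Bott--Dirac operator
\[
D_V=D'+D'',\qquad D'=\sum_mx_m\,\cl(e_m),\qquad D''=\sum_n\nabla_n\,\cl(e'_n),
\]
does not depend on the bases, so it is $G$-invariant. Clearly $D_{V\oplus W}=D_V\otimes1+1\otimes D_W$.

\begin{lemma}\label{bott}
\begin{enumerate}
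\item $D_V$ is an odd regular self-adjoint operator on $\cA_{[V]}\otimes\Cl(V)$, with locally compact resolvent. It therefore defines a Thom datum $\theta_V$.
\item Suppose $\partial$ is invertible. Then $\cA_{[V]}=\cK(L^2V_0)$ and $\Cl(V)=\mathrm{End}(\Lambda V_0)$. The kernel of $D_V$ on $L^2(V_0,\Lambda V_0)$ is spanned by a continuous, even, invariant unit section $\Omega_V$. All this is compatible with direct sums. On the complement of $\Omega_V$, the operator $D_V^2$ is bounded below by twice the least singular value of $\partial$.
\item The Thom map of $\theta_V$ is an isomorphism for every coefficient.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The assertion is local, so we work over a compact subset of $M$ on which the bundles are trivial. The operators $D'$ and $D''$ are regular and self-adjoint, being affiliated with $C_0(V_0)\otimes\Cl(V)$ and $C^*(V_1)\otimes\Cl(V)$. The fiberwise Schwartz functions form a core for $D''$ which is preserved by the resolvents of $D'$. The anticommutator of $D'$ and $D''$ is the bounded operator $\sum_n\cl(e'_n)\cl(\partial e'_n)$. Under these conditions, \cite[Theorem 1.1]{LM} states that the sum is regular and self-adjoint on the intersection of the domains.

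With $R=(D_V\pm i)^{-1}$, the operators $D'R$ and $D''R$ are then bounded. Hence
\[
R=\lim_{\epsilon\to0}(1+i\epsilon D')^{-1}(1+i\epsilon D'')^{-1}R
\]
in norm. The product of the two resolvents on the right lies in $\cA_{[V]}\otimes\Cl(V)$, and so does $R$.

2. The action groupoid of $V_1$ on $V_0$ is the fiberwise pair groupoid of $V_0$. Let $u$ be the orthogonal part in the polar decomposition of $\partial$. On $\Lambda V_0$ put $\cl(v)=v\wedge+\iota_v$ and $\cl(w)=uw\wedge-\iota_{uw}$. At a given point choose the bases so that $\partial e'_n=\sigma_ne_n$ with $\sigma_n>0$. Then $\nabla_n=\sigma_n\,\partial/\partial x_n$ and
\[
D_V^2=\sum_n\Big(x_n^2-\sigma_n^2\frac{\partial^2}{\partial x_n^2}+\sigma_n(2\,e_n\wedge\iota_{e_n}-1)\Big).
\]
The eigenvalues of this harmonic oscillator are $\sum_n2\sigma_n(k_n+l_n)$, with integers $k_n\geq0$ and $l_n\in\{0,1\}$. The kernel is spanned by the $0$-form $\exp(-\frac12\langle x,(\partial\partial^*)^{-1/2}x\rangle)$. We take for $\Omega_V$ its positive multiple of norm one.

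3. We may assume that the ranks are constant, with $V_1$ of rank $p$. If $\partial=0$, the Fourier transform identifies $\cA_{[V]}$ with $C_0(V_0\oplus V_1^*)$ and $[D_V]$ with the Bott class. This class is invertible in $KK^G$, being the pull-back of Kasparov's Bott class for the orthogonal group \cite{Ka80,LG}.

In general consider the complex $(\epsilon\partial)_{\epsilon\in[0,1]}$ over $G\times[0,1]$. Its Thom map commutes with the evaluations at $\epsilon=0,1$, and these are isomorphisms on its domain. It suffices to show that they are isomorphisms on its target. The target is $K^*(V_1\rtimes G,A)$ with $A=B\otimes C_0(V_0\times[0,1])$.

The Dirac class of $\R^p$ is invertible in the equivariant KK-theory of the motion group $\R^p\rtimes O(p)$ \cite[\S5]{Ka95}. Pull it back to $V_1\rtimes G$, which acts on the space $V_1$ by affine isometries. The action groupoid is equivalent to $G$ through the zero section. We obtain isomorphisms, natural in $A$,
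\[
K^*(V_1\rtimes G,A)\cong K^*\big(V_1\rtimes G,A\otimes C_0(V_1)\otimes\Cl(V_1)\big)\cong K^*(G,A\otimes\Cl(V_1)).
\]
The last group involves only the action of $G$ on $A$. For this action both evaluations are equivariant homotopy equivalences.
\end{proof}

\end{document}
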